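# Symmetric powers of Severi–Brauer varieties: a short proof by interpolation and plane conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, over an arbitrary field, of Kollár's stable birational classification of the Grassmannians, symmetric powers and spaces of rational curves of a Severi–Brauer variety. Symmetric powers are parametrized by Lagrange interpolation over a division algebra. Rational curves are reduced to lines or to constant maps by embedding the source in the plane.

## 1. Introduction

Let $P$ be a Severi–Brauer variety of dimension $n\ge1$ over any field $k$. Its index $i$ is the gcd of the degrees of its 0-cycles. Write $\approx$ for birational equivalence, $\sim$ for stable birational equivalence, and $(d,e)$ for the gcd. Put

- $G_d=\operatorname{Grass}(\mathbb P^{d-1},P)$ for $1\le d\le n+1$;
- $S_d=\operatorname{Sym}^d(P)$ for $d\ge0$;
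- $M_d=\bar M_0(P,d)$, the coarse moduli space of genus 0 stable maps of degree $d\ge1$.

Thus $G_1=P$ and $M_1=G_2$. Let $\operatorname{MSym}(P)$ be the multiplicative monoid generated by the stable birational classes of all these varieties. (If $n=0$, the $G_d$ and $S_d$ are points and there are no curves.)

**Theorem** (Kollár [K1, Theorem 1]).

1. $\operatorname{MSym}(P)$ consists of the classes of the $G_d$ with $d\mid i$, and these classes are distinct.
2. $G_d\times G_e\sim G_{(d,e)}$, and the identity is $G_i\sim\mathbb P^0$.
3. $G_d\sim G_{(d,i)}$.
4. $S_d\sim S_{(d,i)}$ for all $d\ge0$.
5. $S_d\approx G_d\times\mathbb P^{d(d-1)}$ for $d\le n+1$.
6. $S_d\times S_e\sim S_{(d,e)}$.
7. $M_{2e}\sim P$, save when $n=e=1$.
8. $M_{2e+1}\sim G_2$. Moreover, $G_2$ is rational iff $i\in\{1,2\}$, and $G_2\sim P$ iff $i$ is odd.

### Previous work

Part (5) is due to Krashen and Saltman [KS]. Blanchet [Bl] showed that $G_d$ is rational iff $i\mid d$. Florence [Fl] showed that $G_d$ is birational to the product of $G_{(d,n+1)}$ and an affine space.

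Recently, C-Ramachandran and Hogadi [CH] derived (3) from the index reduction formula of Merkurjev, Panin and Wadsworth. Iyer [Iy] studied rationality and Brauer obstructions for spaces of stable maps. The only proof of the whole theorem that I know is Kollár's.

### What is new

The contribution is a simpler proof. Each of the two main chains of argument in [K1] is replaced by one direct construction.

**Symmetric powers.** The main point is that $S_d$ is stably rational when $i\mid d$. Kollár combines four results:

- there is a Brauer equivalent variety $P'$ of dimension $d-1$;
- $P'\sim P$;
- symmetric powers preserve stable birational equivalence;
- $\operatorname{Sym}^d(P')$ is rational (Krashen–Saltman).

Proposition 3 instead writes down coordinates on $S_d\times\mathbb A^d$ by solving one linear system. As a result, no other part of the theorem depends on (5).

**Rational curves.** Kollár uses twisted linear systems, the Brauer group law, the fact that period divides index, and the Brauer classes of mapping spaces. These give periodicity in positive degrees. The base case $M_2\sim P$ then needs a separate argument, by secant lines or by stable rationality of $\mathrm{PGL}_2$-quotients.

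Proposition 5 uses none of this. Once the source curve is embedded in $\mathbb P^2$, degree zero can be allowed, and the even base case is the space of constant maps.

We also treat the exceptional space $M_2$, $n=1$, in characteristic 2. It is one of the generators in (1), and its description as $\mathbb P^2$ in [K1] requires characteristic $\ne2$.

**Borrowed ideas.** The comparison of two varieties through a product or fibre product (the "no-name method") is used in [K1]. So are the Sylow subgroup in Lemma 1 and the linear slice in Proposition 4. For $i=1$, Proposition 3 is the classical rationality of multisymmetric function fields (cf. [Ma]). Recovering a matrix polynomial from its eigenvectors is also classical [GLR]. Plane conics are the usual means of showing that $B\mathrm{PGL}_2$ is stably rational.

## 2. Standard facts

Varieties are geometrically integral, and $\mathbb P(V)$ is the space of lines in $V$.

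**Twisting** (Wedderburn, Châtelet; [GS, Chapters 2, 4, 5]). The central simple algebra of $P$ is $\operatorname{Mat}_r(D)$, where $D$ is a division algebra of degree $i$ and $n+1=ri$. In other words, with $E=k^i$, one Galois cocycle with values in $\mathrm{PGL}(E)$ twists

$$\mathbb P(E^r)\ \text{ into }\ P\qquad\text{and}\qquad \operatorname{End}(E)\ \text{ into }\ D .$$

Equivariant rational maps and equivariant vector bundles can be twisted by the same cocycle. We regard $D$ as an affine space over $k$.

**The index.** For a field $K\supset k$, let $i_K$ be the index of $P_K$. Pulling back and pushing forward 0-cycles gives, for $L\supset K$,

$$i_L\mid i_K,\qquad\text{and}\qquad i_K\mid [L:K]\,i_L\ \text{ if } L/K \text{ is finite}.\tag{$*$}$$

Also $i_{K(t)}=i_K$, because a polynomial ring over a division algebra has no zero divisors.

**Stable maps** ([FP]; see [AO] for arbitrary characteristic). The maps with smooth source form a dense open subset of the variety $M_d$. The maps with trivial automorphism group scheme form an open subset, which is a fine moduli space.

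## 3. Types

Say that a $k$-variety $X$ has **type $d$** if

- (a) $i_{k(X)}\mid d$, and
- (b) $X_K$ is stably rational for every field $K\supset k$ with $i_K\mid d$.

For example, the point $S_0$ has type $0$.

**Lemma 1.** *Let $X$ and $Y$ have types $d$ and $e$. Then $X\times Y$ has type $(d,e)$, and $X\sim Y$ iff $(d,i)=(e,i)$.*

*Proof.* The field $k(X\times Y)$ contains $k(X)$ and $k(Y)$, and a product of stably rational varieties is stably rational. This gives the first claim.

Suppose $(d,i)=(e,i)$. Then $i_{k(X)}$ divides $(d,i)$, hence $e$. So $Y_{k(X)}$ is stably rational and $X\times Y\sim X$. By symmetry $X\times Y\sim Y$.

Conversely, suppose $X\sim Y$. Let $q$ be a power of a prime $p$ with $q\mid(d,i)$. By symmetry it suffices to show $q\mid e$.

Choose a finite Galois extension $N/k$ with $P(N)\neq\emptyset$. A Sylow $p$-subgroup of its Galois group gives a tower $K_0\subset\dots\subset K_s=N$ with steps of degree $p$ and with $p\nmid[K_0:k]$. By $(*)$, we have $q\mid i_{K_0}$, and each step leaves the index unchanged or divides it by $p$. The last index is 1, so $i_K=q$ for some field $K$ in the tower.

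Now $X_K$ is stably rational, hence so is $Y_K$. Purely transcendental extensions preserve the index, so $q=i_K=i_{K(Y)}$. This divides $i_{k(Y)}$, hence $e$. ∎

## 4. Grassmannians and symmetric powers

The formation of $G_d$ and $S_d$ commutes with field extension, and $k$ is arbitrary. So it suffices to check (b) for $K=k$.

**Proposition 2.** *$G_d$ has type $d$, and it is rational if $i\mid d$.*

*Proof.* Over $K=k(G_d)$, the generic subspace $Q\subset P_K$ is a Severi–Brauer variety of dimension $d-1$. Its index divides $d$, so $i_K\mid d$.

If $d=mi$, the graphs of linear maps $E^m\to E^{r-m}$ form an open subset of the Grassmannian of $E^r$. This subset is equivariantly isomorphic to $\operatorname{End}(E)^{m(r-m)}$, so it twists into the affine space $D^{m(r-m)}$. ∎

**Proposition 3.** *$S_d$ has type $d$. If $d=mi$ with $m\geq1$, then $S_d\times\mathbb A^d\approx D^{mr}$.*

*Proof.* Over $K=k(S_d)$, the generic cycle is an étale subscheme $Z\subset P_K$ of degree $d$. This gives (a). The generic fibre of $\operatorname{Sym}^d(P\times\mathbb A^1)\to S_d$ is the vector space of functions on $Z$, so

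$$\operatorname{Sym}^d(P\times\mathbb A^1)\approx S_d\times\mathbb A^d.$$

Let $d=mi$. By twisting, it suffices to give a $\mathrm{PGL}(E)$-equivariant birational map

$$\Phi:\operatorname{Sym}^d\bigl(\mathbb P(E^r)\times\mathbb A^1\bigr)\dashrightarrow\operatorname{End}(E)^{mr}.$$

Take $d$ general points $([x_j:y_j],t_j)$, where $x_j\in E$, $y_j\in E^{r-1}$ and the $t_j$ are distinct. The $d$ vectors

$$(x_j,\ t_jx_j,\ \dots,\ t_j^{m-1}x_j)$$

form a basis of $E^m$. Indeed, this is an open condition, and by Vandermonde's determinant it holds when the $x_j$ run $m$ times through a basis of $E$.

A linear map on $E^m$ can be prescribed freely on this basis. Hence there are unique polynomials

$$f\in\operatorname{End}(E)[t]\ \text{ monic of degree } m,\qquad g\in\operatorname{Hom}(E,E^{r-1})[t]\ \text{ of degree}<m$$

such that

$$f(t_j)\,x_j=0,\qquad g(t_j)\,x_j=y_j\qquad(1\le j\le d).$$

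They do not depend on the order of the points or on the scaling of $(x_j,y_j)$. By Cramer's rule their coefficients define a rational map $\Phi$, which is equivariant by uniqueness.

We can recover the points from $(f,g)$. The polynomial $\det f$ has degree $d$, so its roots are exactly the $t_j$, and they are simple. Hence $\ker f(t_j)$ is the line spanned by $x_j$, and $y_j=g(t_j)x_j$.

This recipe is a morphism wherever $\det f$ has simple roots, since there the roots form an étale cover on which the kernels form a line bundle. So $\Phi$ has a rational left inverse. Its source and target both have dimension $mri^2$, so $\Phi$ is birational. ∎

The next proposition is part (5). It is not used elsewhere.

**Proposition 4.** *$S_d\approx G_d\times\mathbb P^{d(d-1)}$ for $d\le n+1$.*

*Proof.* Taking the span gives a map $S_d\dashrightarrow G_d$. Its generic fibre is birational to $\operatorname{Sym}^d(Q)$, where $Q$ is the generic subspace over $K=k(G_d)$. We show that $\operatorname{Sym}^d(Q)$ is rational.

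Let $B$ be the algebra of $Q$, a form of the $d\times d$ matrices. An element $c\in B$ with distinct eigenvalues has a cycle of eigenlines $Z(c)\in\operatorname{Sym}^d(Q)$. Fix such an element $b$ defined over $K$. If $K$ is infinite, a general element will do. If $K$ is finite, then $B=\operatorname{Mat}_d(K)$ by Wedderburn's theorem, and we take the companion matrix of an irreducible polynomial.

For a cycle $Z$ of $d$ independent points, let $L_Z$ be the $d$-dimensional space of matrices that are diagonal with respect to $Z$. Choose a $K$-linear complement $T$ to $L_{Z(b)}=K[b]$ in $B$. For $Z$ in an open neighbourhood of $Z(b)$, the space $L_Z$ is still complementary to $T$, so it meets $b+T$ in exactly one point. The maps

$$c\mapsto Z(c),\qquad Z\mapsto L_Z\cap(b+T)$$

are mutually inverse near $b$ and $Z(b)$. Hence $\operatorname{Sym}^d(Q)\approx b+T\cong\mathbb A_K^{d^2-d}$. ∎

## 5. Rational curves

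Let $U\subset\mathbb P^5$ be the variety of smooth plane conics. For $d\ge0$, let $H_d$ parametrize pairs $(C,\phi)$, where $C\in U$ and $\phi:C\to P$ is a morphism of degree $d$. Étale locally, $H_d\to U$ is a product whose fibre is a dense open subset of a projective space. So $H_d$ and $H_d\times_UH_e$ are varieties. Maps of degree zero are constant, so

$$H_0=U\times P\sim P .$$

**Proposition 5.**

- (i) *If $d,e\geq 0$ have the same parity, then $H_d\sim H_e$.*
- (ii) *If $d\ge1$ and $(n,d)\ne(1,2)$, then $H_d\approx M_d\times\mathbb P^8$.*

*Proof.* (i) Scalars act trivially on the bundle $E^r\otimes\mathcal O(1)$ over $\mathbb P(E^r)$. So it twists into a vector bundle $F$ on $P$, with $\mathbb P(F)=P\times P$. (This is Quillen's bundle; see [K2].)

By symmetry it suffices to show that the generic fibre of $H_d\times_UH_e\to H_d$ is rational. Let $(C,\phi)$ be the generic pair over $K=k(H_d)$. The fibre is the space of degree $e$ maps $C\to P_K$. Consider the $K$-vector space

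$$W=H^0\bigl(C,\ \phi^*F\otimes\omega_C^{(d-e)/2}\bigr).$$

A nowhere vanishing element of $W$ gives a section of $\mathbb P(\phi^*F)=C\times P_K$, that is, a map $C\to P_K$.

Over a separable closure of $K$, the bundle defining $W$ becomes $\mathcal O_{\mathbb P^1}(e)^{n+1}$. There our construction is the usual description of degree $e$ maps $\mathbb P^1\to\mathbb P^n$ by $n+1$ forms with no common zero, up to a scalar. It is therefore an isomorphism, defined over $K$, from a dense open subset of $\mathbb P(W)$ onto the fibre.

(ii) A general map has trivial automorphism group scheme. By openness, one example over $\bar k$ suffices. For $d\le2$, take a line or a smooth conic. For $d\ge3$, take the map $t\mapsto t^{d-1}(t-1)$ onto a line. It is separable, so it has no infinitesimal automorphisms, and any automorphism fixes $0,1,\infty$.

Hence the generic point of $M_d$ is represented by a map $\Gamma\to P_K$ without automorphisms, where $K=k(M_d)$ and $\Gamma$ is smooth of genus 0. The generic fibre of $H_d\to M_d$ is then the space of embeddings of $\Gamma$ in $\mathbb P^2$ as a conic. Such an embedding is a basis, up to a common scalar, of the 3-dimensional $K$-vector space $H^0(\Gamma,\omega_\Gamma^{-1})$. So the fibre is $\mathrm{PGL}_{3,K}\approx\mathbb P^8_K$. ∎

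The excluded space is needed only because it is a generator in part (1).

**Lemma 6.** *Let $n=1$. Then $M_2\approx\mathbb P^2$ if $\operatorname{char}k\ne2$, and $M_2\sim P$ if $\operatorname{char}k=2$.*

*Proof.* In characteristic $\neq 2$, the branch divisor gives a map $M_2\dashrightarrow|\omega_P^{-1}|\cong\mathbb P^2$. It is birational: over $\bar k$, its inverse sends a binary quadratic form $h$ to the cover $y^2=h$.

In characteristic 2, a separable double cover $\phi:C\to P$ is branched where the trace $\phi_*\mathcal O_C/\mathcal O_P\to\mathcal O_P$ vanishes. The source of the trace has degree $-1$, so this is a single point. We obtain a map $M_2\dashrightarrow P$.

Over $K=k(P)$, identify $P_K$ with $\mathbb P^1_K$ so that the generic point becomes $\infty$. Over $\bar K$, a separable double cover branched at $\infty$ is a quadratic polynomial with distinct roots. It is thus isomorphic to $t\mapsto at(t-1)$ for some $a\neq0$. So the generic fibre is dominated by the $a$-line over $K$, and it is rational by Lüroth's theorem. ∎

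See [Al] for more on this moduli space in characteristic 2 when $P=\mathbb P^1$.

## 6. Proof of the Theorem

By Propositions 2 and 3, both $G_d$ and $S_d$ have type $d$. Lemma 1 gives (2), (3), (4) and (6), and also $S_d\sim G_{(d,i)}$. Part (5) is Proposition 4.

Outside the excluded case, Proposition 5 gives

$$M_{2e}\sim H_{2e}\sim H_0\sim P,\qquad M_{2e+1}\sim H_{2e+1}\sim H_1\sim M_1=G_2 .$$

By Lemma 1, $G_2\sim G_1=P$ iff $i$ is odd, and $G_2\sim\mathbb P^0$ iff $i\mid2$. In the latter case $G_2$ is rational by Proposition 2. This proves (7) and (8).

Together with Lemma 6, we have shown that every generator of $\operatorname{MSym}(P)$ is the class of some $G_d$ with $d\mid i$. These classes are closed under products by (2), and they are distinct by Lemma 1. This proves (1). ∎

**Remark.** The journal version of [K1] also includes flag varieties. The variety of flags $\mathbb P^{d_1-1}\subset\dots\subset\mathbb P^{d_s-1}$ in $P$ has type $d=\gcd(d_1,\dots,d_s)$. The proof is that of Proposition 2, with block unitriangular matrices over $\operatorname{End}(E)$ in place of graphs. By Lemma 1, this flag variety is stably birational to $G_{(d,i)}$.
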